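\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}

\begin{document}

\title[Propagating Terraces of Nonlocal Equations]{Existence and Attraction of Propagating Terraces of Nonlocal Equations with Arbitrary Reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of steep front-like solutions of the equation $u_t=J*u-u+f(u)$ and of the recursion $u_{n+1}=q*g(u_n)$, for compactly supported kernels. No assumption is made on the sign of the reaction or on the stability of its equilibria. We first show that, although the zero number principle fails, the steepness of monotone solutions can be compared for all times with a fixed error. This splits the solution into layers of bounded width. A steepness estimate that is uniform up to the tails then shows that each layer converges to a traveling wave. The only exception is a layer of speed zero on which $f'$ reaches $1$, where the conclusion can be false. When there are finitely many equilibria and no exceptional layer, the solution converges uniformly to a propagating terrace. As an application, we obtain the limit law of threshold voting models on branching random walks.
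\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study front-like solutions of the nonlocal dispersal equation
\begin{equation}\label{C}
u_t=J*u-u+f(u),\quad t>0,\ x\in\R,
\end{equation}
and of its discrete time counterpart
\begin{equation}\label{D}
u(t+1,\cdot)=q*g(u(t,\cdot)),\quad t=0,1,2,\dots,
\end{equation}
where $*$ is convolution in $x$. Equation \eqref{C} is always considered under (H1), and \eqref{D} under (H2).

\begin{itemize}
\item[\bf (H1)] $J$ is a continuous even probability density supported in $[-R,R]$. The function $f$ belongs to $C^1([0,1])$, and $f(0)=f(1)=0$.
\end{itemize}

\begin{itemize}
\item[\bf (H2)] $q$ is a probability density supported in $[-R,R]$. The function $g$ is real analytic on $[0,1]$, with $g(0)=0$, $g(1)=1$ and $g'>0$ on $(0,1)$.
\end{itemize}

An \emph{equilibrium} is a zero of $f$, or a fixed point of $g$. Equilibria may be stable, unstable or degenerate, and $f$ may have infinitely many. We put $\T=\R$ for \eqref{C} and $\T=\Z$ for \eqref{D}, and all times belong to $\T$. Solutions take values in $[0,1]$ and are Borel in $x$. A solution defined for all $t\in\T$ is \emph{entire}. An initial datum is \emph{steep} if, for some $\ell\ge1$, it equals $1$ on $(-\infty,-\ell)$ and $0$ on $[\ell,\infty)$. It need not be monotone or continuous.

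\begin{defn}
A {\rm traveling wave} with speed $c$ connecting $b$ to $a<b$ is an entire solution $\phi(x-ct)$ with $\phi$ non-increasing, $\phi(-\infty)=b$ and $\phi(\infty)=a$. A {\rm propagating terrace} consists of equilibria $0=p_0<\dots<p_r=1$ and traveling waves $\phi_i$ connecting $p_i$ to $p_{i-1}$, whose speeds satisfy $c_1\ge\dots\ge c_r$.
\end{defn}

For $u_t=u_{xx}+f(u)$, steep solutions converge to a terrace whatever the reaction is. This line of results runs from Kolmogorov, Petrovskii and Piskunov \cite{KPP} and Fife and McLeod \cite{FM} to Ducrot, Giletti and Matano \cite{DGM} and Pol\'a\v{c}ik \cite{Po}. The general theorems rest on the fact that the number of intersections of two solutions cannot increase. This is false for general nonlocal operators, and to our knowledge the corresponding statements for \eqref{C} and \eqref{D} have remained open. Our aim is to prove them.

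Let $H$ be the solution with $H(0,\cdot)=\mathbf 1_{(-\infty,0)}$, and let
$$
X(t,\al)=\sup\{x: H(t,x)>\al\},\quad \al\in(0,1).
$$
Write $\al\sim\be$ if $\sup_{t\ge0}|X(t,\al)-X(t,\be)|<\infty$. The equivalence classes are intervals. A \emph{layer} is the interior $(a,b)$ of a class that is not a single point. We prove the following.

\begin{itemize}
\item[\rm(i)] (Steepness comparison) At every time, the distance between two level sets of $H$ exceeds that for any other non-increasing solution by at most $2R$ (see Theorem \ref{thm-steep}).

\item[\rm(ii)] (Layers and speeds) Every value outside the layers is an equilibrium. Each layer has an asymptotic speed $c$, and higher layers are not faster than lower ones (see Theorem \ref{thm-layer}).
\end{itemize}

Every layer of \eqref{D} is called \emph{regular}. A layer $(a,b)$ of \eqref{C} is called regular if $c\neq0$, or if $f'<1$ on $[a,b]$.

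\begin{itemize}
\item[\rm(iii)] (Existence and rigidity) Each regular layer carries a continuous, strictly decreasing wave with speed $c$ connecting $b$ to $a$. Any entire solution lying between two translates of this wave is itself a translate (see Theorem \ref{thm-rigid}).

\item[\rm(iv)] (Convergence) Every solution with steep datum converges to this wave in the frame of its level $(a+b)/2$. If there are finitely many equilibria and all layers are regular, the waves form a propagating terrace and
$$
\sup_{x\in\R}\Big|u(t,x)-\sum_{i=1}^r\big[\phi_i(x-X_i(t))-p_{i-1}\big]\Big|\to0\quad\text{as }t\to\infty,
$$
where $X_i(t+\tau)-X_i(t)\to c_i\tau$ and $X_i-X_{i+1}\to\infty$ (see Theorem \ref{thm-conv}).

\item[\rm(v)] (Voting models) The outcome of a threshold voting model on a branching random walk is asymptotically a finite mixture of translates of fixed continuous laws (see Corollary \ref{cor-vote}).
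\end{itemize}

A few comments are in order.
\begin{enumerate}
\item All layers of \eqref{C} are regular if $f'<1$ on $[0,1]$. The same holds if $f$ does not change sign, by Theorem \ref{thm-layer}(iii). Some restriction is necessary. For $f(u)=11u(1-u)(2u-1)$ we have $f(\frac14)<-1$ and $f(\frac34)>1$. Since $|J*u-u|\le1$, the inequalities $u\le\frac14$ and $u\ge\frac34$ persist at each point. Any pattern of zeros and ones in a steep datum therefore survives forever. For a layer that is not regular we obtain only (ii).

\item The analytic tool comes from W.~Shen and Z.~Shen \cite{SS15}, who studied bistable fronts in time dependent media and built on Chen \cite{Ch}. They replace Harnack's inequality by a lower bound through iterated convolutions, deduce uniform steepness, and then squeeze a solution between two translates of a front. Their estimates are made on the interface, and the stability of the limit states takes care of the tails. Here the limit states may be unstable or degenerate. We carry out the same steps relative to the local oscillation of the front, so that they hold in the tails too.

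\item Squeezing needs a solution that already lies between two translates of one profile. This is supplied by (i), which is our substitute for the zero number. Its error does not grow with the number of time steps, so it survives the passage to continuous time.

\item The bounded support of the kernel is used in (i). We give no rate of convergence and no expansion of $X_i(t)-c_it$.
\end{enumerate}

Earlier convergence results for \eqref{C} concern particular classes of reactions. The bistable case is treated in \cite{BFRW,Ch} and the ignition case in \cite{SS17}. For monostable reactions, see \cite{Ya} for waves, \cite{Gr} for the position of Fisher--KPP fronts, and the monograph \cite{Ro}. Recent work on bistable threshold solutions and on spreading sets can be found in \cite{Hu} and \cite{GLL}. For periodic reaction-diffusion equations, Giletti and Rossi \cite{GR1,GR2} construct terraces and prove their stability without the zero number, under multistability hypotheses.

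For \eqref{D}, convergence is known for Fisher--KPP and bistable nonlinearities under various hypotheses \cite{Lui1,Lui2}, and for the extremes of branching random walks \cite{Ba,Ai}. Tightness is studied in \cite{DH,BZ}. The closest work is that of Kriechbaum, Ryzhik and Zeitouni \cite{KRZ}. For general increasing polynomials $g$ they prove conditional tightness, and they prove convergence in the bistable case. Result (v) gives convergence for all of their threshold models on a regular tree. Finally, rigidity between two translates of a wave, as in (iii), was proved for reaction-diffusion equations by Berestycki and Hamel \cite{BH}.

Section \ref{sec-steep} contains the steepness comparison, and Section \ref{sec-layer} the construction of the layers and their speeds. Uniform steepness is proved in Section \ref{sec-unif} and rigidity in Section \ref{sec-rigid}. Section \ref{sec-conv} gives the convergence results. Standard facts on comparison and compactness are collected in Appendix \ref{app}.

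\section{Steepness comparison of space non-increasing solutions}\label{sec-steep}

This section applies to both equations. Let $\mathcal M$ be the set of non-increasing functions $U:\R\to[0,1]$. For $U(\infty)<\al<U(-\infty)$, put $X_U(\al)=\sup\{x:U(x)>\al\}\in\R$. For $U,W\in\mathcal M$, we write $U\preceq W$ if, for all $x,h\in\R$,
\begin{equation}\label{prec}
U(x)<W(x+h+2R)\quad\Longrightarrow\quad U(y)\le W(y+h)\ \text{ for all }y\ge x.
\end{equation}
This relation is preserved by pointwise limits of $U$ and $W$.

\begin{thm}\label{thm-steep}
Let $u$ be a solution with $u(0,\cdot)\in\mathcal M$. Then $H(t,\cdot)\preceq u(t,\cdot)$ for all $t\ge0$. If $u(t,\infty)<\be<\al<u(t,-\infty)$, then
\begin{equation}\label{gap}
X(t,\be)-X(t,\al)\le X_{u(t,\cdot)}(\be)-X_{u(t,\cdot)}(\al)+2R.
\end{equation}
\end{thm}

The proof rests on one lemma.

\begin{lem}\label{lem-local}
Let $Q:\mathcal M\to\mathcal M$ commute with translations. Assume that $QU(x)\le QW(x)$ whenever $U\le W$ on $[x-R,x+R]$. Then $U\preceq W$ implies $QU\preceq QW$.
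\end{lem}

\begin{proof}
Suppose $QU(x)<QW(x+h+2R)$. The inequality $U\ge W(\cdot+h+2R)$ must then fail at some point of $[x-R,x+R]$. By \eqref{prec}, $U\le W(\cdot+h)$ on $[x+R,\infty)$. Hence $QU(y)\le QW(y+h)$ for $y\ge x+2R$. For $x\le y\le x+2R$, monotonicity gives
$$
QU(y)\le QU(x)<QW(x+h+2R)\le QW(y+h).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-steep}]
We have $H(0,\cdot)\preceq W$ for every $W\in\mathcal M$, because $H(0,x)<1$ forces $H(0,\cdot)=0$ on $[x,\infty)$. For \eqref{D}, iterate Lemma \ref{lem-local} with $QU=q*g(U)$. For \eqref{C}, iterate it $n$ times with the Euler map of step $t/n$ from Proposition \ref{prop-comp}(i), and let $n\to\infty$.

Now put $U=H(t,\cdot)$ and $W=u(t,\cdot)$. If $x>X_U(\al)$ and $x+h+2R<X_W(\al)$, then $U(x)\le\al<W(x+h+2R)$. By \eqref{prec},
$$
X_U(\be)\le\max\{x,\ X_W(\be)-h\}.
$$
Let $h\uparrow X_W(\al)-x-2R$, and then $x\downarrow X_U(\al)$. This gives \eqref{gap}.
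\end{proof}

\section{Layers and their asymptotic speeds}\label{sec-layer}

Here we describe the limits of $H$ along a layer, without assuming that the layer is regular. For a layer $(a,b)$, put $\al_0=(a+b)/2$ and $X(t)=X(t,\al_0)$.

\begin{thm}\label{thm-layer}
\begin{itemize}
\item[\rm(i)] If $\be<\al$ and $\be\not\sim\al$, then $X(t,\be)-X(t,\al)\to\infty$. If a traveling wave connects $b'$ to $a'$, then $(a',b')$ lies in one layer. Every point of $[0,1]$ outside the layers is an equilibrium.

\item[\rm(ii)] For each layer $(a,b)$ there are $c\in\R$, $L>0$ and $\psi\in\mathcal M$, with $\psi(-\infty)=b$ and $\psi(\infty)=a$, such that the following holds. Any sequence $t_n\to\infty$ has a subsequence along which $H(t_n+t,X(t_n)+x)$ converges pointwise to an entire solution $v$, non-increasing in $x$, with
\begin{equation}\label{trap}
\psi(x-ct+L)\le v(t,x)\le\psi(x-ct-L).
\end{equation}
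Moreover $X(t)/t\to c$. In particular, a higher layer is not faster than a lower one.

\item[\rm(iii)] For \eqref{C}, $c>0$ if $f\ge0$ on $[a,b]$, and $c<0$ if $f\le0$ on $[a,b]$. For \eqref{D}, the density $k=q(\cdot+c)$ has positive mass on each side of $0$, and $a<\psi<b$ on $\R$.
\end{itemize}
\end{thm}

We need two lemmas. In the first, the argument for \eqref{D} is of the Dekking--Host type; compare \cite{DH,KRZ}.

\begin{lem}\label{lem-noneq}
If $\al\in(0,1)$ is not an equilibrium, then $\al$ belongs to a layer.
\end{lem}

\begin{proof}
Consider \eqref{D}. The inequalities $H(t+1,x+R)\le H(t,x)\le H(t+1,x-R)$ hold for $t=0$, hence for all $t$. Also $g(H(t,x+R))\le H(t+1,x)\le g(H(t,x-R))$. Together they give
$$
H(t,x+2R)\le g(H(t,x))\le H(t,x-2R).
$$
So $\be\sim g(\be)$ for every $\be\in(0,1)$. The point $\al$ lies strictly between $g^{-1}(\al)$ and $g(\al)$, and so it belongs to a layer.

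Consider \eqref{C}, and let $(a',b')$ be the component of $\{f\ne0\}$ containing $\al$. By \eqref{gap}, it suffices to find a wave connecting $b'$ to $a'$. Such waves are known \cite{Ya}; here is a short construction. Let $\dot y=f(y)$, $y(0)=\al$, and $K=1+\max|f'|$. Then $|\dot y(t+r)|\le e^{K|r|}|\dot y(t)|$. Take $c'$ of the sign of $f(\al)$, with $|c'|$ large. The function $y(\Theta(x-c't))$ solves \eqref{C} if
\begin{equation}\label{theta}
-c'\Theta'=1+\frac{J*y(\Theta)-y(\Theta)}{\dot y(\Theta)}.
\end{equation}
The functions $\Theta$ with $\Theta(0)=0$ and Lipschitz constant at most $2/|c'|$ form a convex set, compact for locally uniform convergence. On this set the quotient in \eqref{theta} has modulus at most $\frac{2R}{|c'|}e^{2KR/|c'|}\le\frac12$. Integrating \eqref{theta} from $0$ therefore defines a continuous map of the set into itself. By the Schauder--Tychonoff theorem it has a fixed point. For this fixed point $-c'\Theta'\in[\frac12,\frac32]$, so $y(\Theta)$ decreases from $b'$ to $a'$.
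\end{proof}

\begin{lem}\label{lem-shape}
Let $\be<\al$ and $G(t)=X(t,\be)-X(t,\al)$. Then
\begin{equation}\label{almost}
\sup_{t\ge0}G(t)\le\liminf_{t\to\infty}G(t)+2R.
\end{equation}
For each layer $(a,b)$ there is $\psi\in\mathcal M$, with limits $b$ and $a$, such that
\begin{equation}\label{shape}
\psi(x+L_0)\le\liminf_{n\to\infty}H(t_n,X(t_n)+x_n)\le\limsup_{n\to\infty}H(t_n,X(t_n)+x_n)\le\psi(x-L_0)
\end{equation}
whenever $t_n\to\infty$ and $x_n\to x$. Here $L_0=2R+1$.
\end{lem}

\begin{proof}
Apply \eqref{gap} to $u=H(\cdot+\tau,\cdot)$. It gives $G(t)\le G(t+\tau)+2R$ for $\tau\ge0$, hence \eqref{almost}.

For $\al\in(a,b)$, let $\Gamma(\al)=\limsup_{t\to\infty}[X(t,\al)-X(t)]$. This is finite and non-increasing in $\al$. By \eqref{almost}, the corresponding lower limit is at least $\Gamma(\al)-2R$. Also by \eqref{almost}, $X(t,\al)-X(t)$ tends to $\infty$ for $\al<a$ and to $-\infty$ for $\al>b$. Set
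$$
\psi(x)=a+\big|\{\al\in(a,b):\Gamma(\al)>x\}\big|.
$$
If $\al<\psi(x+L_0)$ and $\al\neq a$, then either $\al<a$ or $\Gamma(\al)>x+L_0$. In both cases $H(t_n,X(t_n)+x_n)>\al$ for large $n$. If $\al>\psi(x-L_0)$ and $\al\ne b$, then either $\al>b$ or $\Gamma(\al)\le x-L_0$. In both cases $H(t_n,X(t_n)+x_n)\le\al$ for large $n$. This proves \eqref{shape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-layer}]
(i) The three assertions follow from \eqref{almost}, \eqref{gap} and Lemma \ref{lem-noneq}, respectively. In particular, the endpoints of a layer are equilibria.

(ii) Proposition \ref{prop-compact} provides a limit $v$. By \eqref{shape}, $v(0,\cdot)$ has limits $b$ and $a$. These are equilibria, so $v(t,\cdot)$ has the same limits for all $t\in\T$. Hence $X(t_n+t)-X(t_n)$ is bounded in $n$ for each $t$. Let $Y(t)$ be one of its limit points, so that $Y(0)=0$. Applying \eqref{shape} at the times $t_n+t$, we get
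\begin{equation}\label{trapY}
\psi(x-Y(t)+L_0)\le v(t,x)\le\psi(x-Y(t)-L_0).
\end{equation}

Let $\Psi$ be the solution with datum $\psi$, and put $Z(t)=X_{\Psi(t,\cdot)}(\al_0)-X_\psi(\al_0)$. This function is locally bounded on $t\geq 0$ and does not depend on $v$. By \eqref{trapY} and comparison, $v(t'+t,\cdot)$ lies between the two functions $\Psi(t,\cdot-Y(t')\pm L_0)$. Looking at the level $\al_0$, we find
$$
|Y(t'+t)-Y(t')-Z(t)|\le2L_0,\quad t'\in\T,\ t\ge0.
$$
It follows that $|Z(t+t')-Z(t)-Z(t')|\le6L_0$ for $t,t'\ge0$. By Fekete's lemma, $\lim_{m\to\infty}Z(mt)/m$ exists. It is additive in $t$ and differs from $Z(t)$ by at most $6L_0$. Being locally bounded, it equals $ct$ for some $c$. Thus $|Y(t)-ct|\le8L_0$ on $\T$, and \eqref{trap} holds with $L=9L_0$.

Choose $L_1$ with $\psi(L-L_1)>\al_0>\psi(L_1-L)$. The convergence to $v$ is locally uniform in $t$ for each $x$. So \eqref{trap} implies, for every $T$,
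\begin{equation}\label{incr}
\limsup_{t\to\infty}\sup_{0\le\tau\le T}|X(t+\tau)-X(t)-c\tau|\le L_1.
\end{equation}
Hence $\limsup_{t\to\infty}|X(t)/t-c|\le L_1/T$, and we let $T\to\infty$.

(iii) Consider \eqref{C} with $f\ge0$ on $[a,b]$. For $t\ge0$, $v$ lies above the solution of $y_t=J*y-y$ with datum $v(0,\cdot)$. By the central limit theorem, the latter tends to $\al_0$ at each fixed $x$. If $c\le0$, this contradicts $v(t,x)\le\psi(x-L)$ for large $x$. The case $f\le0$ is symmetric.

Consider \eqref{D}. Let $r_-$ and $r_+$ be the extreme points of the support of $q$. Put $\Lambda=\max g'$ and $m(\la)=\int q(y)e^{\la y}dy$. By induction, $H(t,x)\le(\Lambda m(\la))^te^{-\la x}$ for $\la>0$. Hence $c\le\la^{-1}\log(\Lambda m(\la))$. Since $e^{-\la r_+}m(\la)\to0$ as $\la\to\infty$, we get $c<r_+$. The same argument for $1-H$ gives $c>r_-$. This proves the claim about $k$.

The function $w(t,\xi)=v(t,\xi+ct)$ satisfies $w(t+1,\cdot)=k*g(w(t,\cdot))$. Suppose that $\psi$ takes the value $b$. Then there is a largest $\xi_1\in\R$ such that $w=b$ on $\Z\times(-\infty,\xi_1)$. Choose $r>0$ such that $k$ has positive mass on $(-\infty,-r)$. Since $w\le b$, the equality $w(t+1,\xi)=b$ forces $w(t,\xi+r)=b$. This contradicts the choice of $\xi_1$. Similarly $\psi>a$.
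\end{proof}

\section{Uniform steepness of trapped solutions}\label{sec-unif}

In this section and the next, we fix a layer $(a,b)$ together with $c$, $\psi$ and $L$. We describe an entire solution $v$ by $w(t,\xi)=v(t,\xi+ct)$. It is \emph{trapped} if, for some $L'$,
\begin{equation}\label{trapw}
\psi(\xi+L')\le w(t,\xi)\le\psi(\xi-L')\quad\text{on }\T\times\R.
\end{equation}
Translates of trapped solutions are trapped. By Theorem \ref{thm-layer}, there is a non-increasing trapped solution with $L'=L$. Put
$$
R'=R+|c|,\qquad\de_M(\xi)=\psi(\xi-M)-\psi(\xi+M),\qquad\de=\de_{L+1}.
$$

For \eqref{C}, every closed interval $I\subset\R$ is called \emph{admissible}. For \eqref{D}, we require that $I$ be bounded below if $g'(b)=0$, and bounded above if $g'(a)=0$. Bounded enlargements of admissible intervals are admissible. Finally, let
$$
S_hw(t,\xi)=w(t+\theta h,\xi+h),
$$
where $\theta=-1/c$ for \eqref{C} with $c\ne0$, and $\theta=0$ in all other cases. Thus $S_h$ is a time shift of $v$ in the first case and a space shift otherwise. The positive constants $C$ and $\ka$ below never depend on $(t,\xi)$.

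\begin{thm}\label{thm-unif}
Let $I$ be admissible and $M>0$.
\begin{itemize}
\item[\rm(i)] If $w$ is trapped and non-increasing in $\xi$, there is $\ka$ such that
$$
w(t,\xi)-w(t,\xi+h)\ge\ka h\,\de_M(\xi),\quad t\in\T,\ \xi\in I,\ 0<h\le1.
$$
\item[\rm(ii)] We have $\de>0$ on $\R$. For $\xi\in I$ and $|\xi'-\xi|\le M$,
$$
\de_M(\xi)\le C\de(\xi),\qquad C^{-1}\de(\xi)\le\de(\xi')\le C\de(\xi).
$$
\item[\rm(iii)] If the layer is regular and $w$ is trapped, there is a function $\om$, with $\om(h)\to0$ as $h\to0$, such that
$$
|S_hw-w|(t,\xi)\le\om(h)\de(\xi),\quad t\in\T,\ \xi\in I,\ |h|\le1.
$$
\end{itemize}
\end{thm}

The following lemma is the iterated convolution bound of \cite[Lemma 2.4]{SS15}, adapted to our two equations.

\begin{lem}\label{lem-pos}
For each $M>0$ there is $T_0\ge1$ in $\T$ with the following property. Let $I$ be admissible and $T\ge T_0$. Let $w_1\ge w_2$ satisfy \eqref{trapw}, and put $z=w_1-w_2$. Then
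$$
z(t,\xi)\ge\ka\int_{\xi-M}^{\xi+M}z(t',\eta)\,d\eta,\quad\xi\in I,\ \ T_0\le t-t'\le T,
$$
where $\ka$ depends on the two solutions only through $L'$.
\end{lem}

\begin{proof}
For \eqref{C}, take $T_0=1$. Since $J*J(0)>0$, the function $\sum_{n\ge1}J^{*n}/n!$ has a positive lower bound on $|y|\le M+|c|T$. The claim follows from Proposition \ref{prop-comp}(ii).

For \eqref{D}, we have $z(t+1,\cdot)=k*(Vz)(t,\cdot)$ with $V=\int_0^1g'(w_2+sz)ds$. Because $a<\psi<b$ and $I$ is admissible, $V\ge\ka_0>0$ within distance $TR'$ of $I$. Hence
$$
z(t,\xi)\ge\ka_0^{\,n}\,[k^{*n}*z(t-n,\cdot)](\xi),\quad\xi\in I,\ 1\le n\le T.
$$
The convolution of $\min\{k,1\}$ with itself is continuous and lies below $k^{*2}$. By Theorem \ref{thm-layer}(iii), it is positive on bounded open intervals $O_-\subset(-\infty,0)$ and $O_+\subset(0,\infty)$. So $k^{*2N}$ has a positive lower bound on compact subsets of each interval $jO_-+(N-j)O_+$, $0\le j\le N$. The lengths of these intervals grow linearly in $N$, while consecutive centers are a fixed distance apart. For large $N$ they therefore cover $[-M-R',M+R']$. One more convolution with $k$ handles the odd powers. Thus $k^{*n}$ has a positive lower bound on $[-M,M]$ for each $n\ge T_0$, if $T_0$ is large.
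\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unif}]
(i) Put $z(t,\xi)=w(t,\xi)-w(t,\xi+h)$ and $M'=M+L'+1$. For every $t'$,
$$
\int_{\xi-M'}^{\xi+M'}z(t',\eta)d\eta\ge h\big[w(t',\xi-M'+1)-w(t',\xi+M')\big]\ge h\,\de_M(\xi).
$$
Now apply Lemma \ref{lem-pos}.

(ii) Use (i) with $h=1$ for a solution with $L'=L$. Its left side is at most $\de(\xi)$, so $\de_M\le C\de$ on $I$. Taking $I=\{\xi\}$ and $M$ large gives $\de(\xi)>0$. The remaining inequalities follow from $\de(\xi')\le\de_{M+L+1}(\xi)$, after enlarging $I$ and exchanging $\xi$ and $\xi'$.

(iii) By (ii) and \eqref{trapw}, the values of $w$ on $\T\times[\xi-M,\xi+M]$ lie within $C\de(\xi)$ of $\psi(\xi)$, for $\xi\in I$. For \eqref{D}, subtracting the constant $g(\psi(\xi))$ under the convolution gives
$$
|w(t+1,\xi+h)-w(t+1,\xi)|\le C\|k(\cdot+h)-k\|_{L^1}\,\de(\xi).
$$

Consider \eqref{C} with $c\ne0$, where we may take $I=\R$. Fix $(t,x)$ and $\xi=x-ct$. On the time interval $[t,t+1]$, both $|J*v-v|(\cdot,x)$ and the oscillation of $v(\cdot,x)$ are at most $C\de(\xi)$. Integrating \eqref{C} gives $|\int_t^{t+1}f(v(s,x))ds|\le C\de(\xi)$. The oscillation of the integrand is also at most $C\de(\xi)$. So $|f(v(t,x))|\le C\de(\xi)$, and hence $|v_t(t,x)|\le C\de(\xi)$. With (ii), this proves the claim with $\om(h)=C|h|$.

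Finally, consider \eqref{C} with $c=0$ and $f'\le1-\ep$ on $[a,b]$. The difference $d(t)=v(t,x+h)-v(t,x)$ satisfies $\dot d=(V-1)d+F$, where
$$
V\le1-\ep,\qquad|F|\le C\|J(\cdot+h)-J\|_{L^1}\,\de(x).
$$
Since $d$ is bounded, integration from $-\infty$ gives $|d|\le\ep^{-1}\sup|F|$.
\end{proof}

\section{Rigidity and uniqueness of trapped solutions}\label{sec-rigid}

We now assume that the layer is regular.

\begin{thm}\label{thm-rigid}
There is a traveling wave $\phi(x-ct)$ connecting $b$ to $a$, with $\phi$ continuous and strictly decreasing, such that the trapped solutions are exactly its translates.
\end{thm}

The proof uses three lemmas. The first is the squeezing step.

\begin{lem}\label{lem-stat}
Every trapped $w$ is independent of $t$, continuous and strictly decreasing in $\xi$.
\end{lem}

\begin{proof}
Fix $\tau\in\T$ and put $w_h=S_hw(\cdot+\tau,\cdot)$. By \eqref{trapw}, $w_h\le w$ for $h\ge2L'$. At each point, $w_h$ is continuous in $h$. So there is a smallest $\si\ge0$ such that $w_h\le w$ for all $h\ge\si$. Suppose that $\si>0$.

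For \eqref{C}, let $I=\R$. For \eqref{D}, let $I$ be an admissible interval so large that, outside $I$, we have $g'\le\frac12$ between the values of $w$ and $w_h$, for all $0\le h\le\si$. This is possible because $I$ needs an endpoint only on a side where $g'$ vanishes at the limit state.

Put $z=w-w_\si\ge0$ and $\tau'=\tau+\theta\si$. Choose an integer $N$ with $N\si\ge2L'+2(L+1)$. For all $(t',\eta)$, a telescoping sum and \eqref{trapw} give
\begin{equation}\label{tele}
\sum_{j=0}^{N-1}z(t'+j\tau',\eta+j\si)=w(t',\eta)-w(t'+N\tau',\eta+N\si)\ge\de(\eta+L'+L+1).
\end{equation}
Let $T_0$ correspond to $M=N\si+1$ in Lemma \ref{lem-pos}. Given $t\in\T$ and $\xi\in I$, take $t'=t-T_0-N|\tau'|$ and integrate \eqref{tele} over $\eta\in[\xi,\xi+1]$. By Lemma \ref{lem-pos}, each of the $N$ integrals on the left is at most $Cz(t,\xi)$. By Theorem \ref{thm-unif}(ii), we conclude that
$$
z(t,\xi)\ge\ka\de(\xi)\quad\text{on }\T\times I.
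$$
Theorem \ref{thm-unif}(iii), applied to $w_\si$, now shows that $w_h\le w$ on $\T\times I$ for all $h<\si$ close to $\si$.

For \eqref{D}, this inequality extends to all $\xi$. Indeed, if $m=\sup(w_h-w)^+$, the recursion and the choice of $I$ give $m\le m/2$. In both cases we have contradicted the minimality of $\si$.

Thus $\si=0$, and $w(\cdot+\tau,\cdot)\le w$ for every $\tau\in\T$. So $w$ is independent of $t$. The inequality $w_h\le w$ for $h\ge0$ then says that $w$ is non-increasing. Continuity and strict monotonicity follow from Theorem \ref{thm-unif}.
\end{proof}

We call the functions of $\xi$ obtained in this way \emph{trapped profiles}. It remains to show that they are translates of each other. For standing waves we pass to inverse functions, a device used for nonlocal energies in \cite{AB}.

\begin{lem}\label{lem-stand}
For \eqref{C} with $c=0$, any two trapped profiles $\phi$ and $\tilde\phi$ are translates.
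\end{lem}

\begin{proof}
Let $Y,\tilde Y:(a,b)\to\R$ be the inverse functions. The difference $D=\tilde Y-Y$ is bounded. Put $\mathcal J(r)=\int_{-\infty}^rJ$. Since $\phi(y)=a+\int_a^b\mathbf 1_{\{y<Y(\be)\}}d\be$, the stationary equation at $x=Y(\al)$ reads
$$
a+\int_a^b\mathcal J\big(Y(\be)-Y(\al)\big)d\be=\al-f(\al).
$$
The same holds for $\tilde Y$. Therefore
$$
B(\al,\be)=\mathcal J\big(\tilde Y(\be)-\tilde Y(\al)\big)-\mathcal J\big(Y(\be)-Y(\al)\big)
$$
has zero integral in $\be$. It is antisymmetric, because $J$ is even. Hence
$$
\int_a^b\!\!\int_a^bB(\al,\be)\,\big(D(\be)-D(\al)\big)\,d\al\,d\be=0.
$$
The integrand is continuous and nonnegative, so it vanishes. It follows that $D(\be)=D(\al)$ whenever $J(Y(\be)-Y(\al))>0$. Thus $D\circ\phi$ has an interval of periods, and so it is constant.
\end{proof}

In the remaining cases, one of the two tails obeys a maximum principle. We may use the reflection $u\mapsto1-u(t,-x)$. It exchanges the tails and reverses $c$, and it preserves (H1), (H2) and the estimates of Section \ref{sec-unif}.

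\begin{lem}\label{lem-half}
Consider \eqref{C} with $c\ne0$, or \eqref{D}. After a reflection if necessary, there is $b'<b$ with the following property. If two trapped profiles satisfy $\phi_1,\phi_2\ge b'$ on $(-\infty,\xi_0]$ and $\phi_1\le\phi_2$ on $[\xi_0,\xi_0+R']$, then $\phi_1\le\phi_2$ on $(-\infty,\xi_0]$.
\end{lem}

\begin{proof}
Let $\phi$ be a trapped profile. For a non-increasing $\gamma$ with limits $b$ and $a$, we have $\int_\xi^{\xi-y}\gamma\le-y\gamma(\xi)$ for all $y$. So, for any compactly supported probability density $\rho$ with mean $\bar\rho$,
\begin{equation}\label{flux}
\int_{-\infty}^\xi(\rho*\gamma-\gamma)\le\bar\rho\,(b-\gamma(\xi)),\qquad\int_\xi^\infty(\rho*\gamma-\gamma)\ge\bar\rho\,(\gamma(\xi)-a).
\end{equation}

For \eqref{C}, we may assume $c>0$. The profiles are $C^1$ and solve $c\phi'+J*\phi-\phi+f(\phi)=0$. Integrating and using \eqref{flux} with $\rho=J$, we get
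$$
0<c(b-\phi(\xi))\le\int_{-\infty}^\xi f(\phi).
$$
Hence $f'(b)\le0$. Choose $\mu>0$ with $\int J(y)e^{\mu y}dy-1<c\mu/2$, and then $b'$ with $f'\le c\mu/2$ on $[b',b]$. The difference $z=\phi_1-\phi_2$ solves
$$
\mathcal Lz:=cz'+J*z-z+Vz=0,
$$
with $V\le c\mu/2$ on $(-\infty,\xi_0]$. There, $\chi=e^{-\mu\xi}$ satisfies $\mathcal L\chi<0$. If the conclusion fails, the maximum $m$ of $z/\chi$ over $(-\infty,\xi_0+R']$ is positive and is attained at some $\xi<\xi_0$. At this point $\mathcal L(m\chi-z)\ge0$, a contradiction.

For \eqref{D}, we claim that $g'\le1$ on a left neighborhood of $b$ or on a right neighborhood of $a$. If not, analyticity gives $g'>1$ in the interior of both neighborhoods. Put $\gamma=g(\phi)$. Then $k*\gamma-\gamma=\phi-g(\phi)$ is positive near $-\infty$ and negative near $\infty$. By \eqref{flux}, the mean of $k$ is both positive and negative, which is absurd.

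So we may assume $g'\le1$ on $[b',b]$. The difference $z=\phi_1-\phi_2$ tends to $0$ at $-\infty$ and satisfies $z\le k*z^+$ on $(-\infty,\xi_0]$. Suppose that its maximum on this half-line is positive. Since $k$ has mass on $(0,\infty)$, we have $k*z^+<z$ at the leftmost maximum point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
A trapped profile exists by Theorem \ref{thm-layer} and Lemma \ref{lem-stat}. Let $\phi$ and $\tilde\phi$ be two of them. By Lemma \ref{lem-stand}, we may assume that we are in the setting of Lemma \ref{lem-half}. Translate $\phi$ so that $\tilde\phi\le\phi$, but $\tilde\phi\le\phi(\cdot+h)$ fails for every $h>0$. Suppose that $z=\phi-\tilde\phi\not\equiv0$. Then $z>0$ on $\R$, by Lemma \ref{lem-pos}. Choose $L^*\ge1$ with $\phi(\cdot+L^*)\le\tilde\phi$, and $\xi_0$ with $\phi(\xi_0+L^*)\ge b'$.

First consider \eqref{D} with $g'(a)=0$. Then $g'\le1$ near $a$, so the mirror image of Lemma \ref{lem-half} holds on the right as well. On any compact interval, $\tilde\phi\le\phi(\cdot+h)$ for small $h>0$. The two maximum principles extend this inequality to $\R$, a contradiction.

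In all other cases $[\xi_0,\infty)$ is admissible. If $z\ge\ka\de$ on it, then Theorem \ref{thm-unif}(iii) and Lemma \ref{lem-half} give the same contradiction. So $z(\xi_n)=o(\de(\xi_n))$ for some $\xi_n\to\infty$. By Lemma \ref{lem-pos}, the integral of $z$ over $|\xi-\xi_n|\le R'+1$ is $o(\de(\xi_n))$. By Theorem \ref{thm-unif}(ii) and (iii), the functions $z(\xi_n+\cdot)/\de(\xi_n)$ are equicontinuous on $[-R'-1,R'+1]$. Hence they tend to zero uniformly there. Fix $\ep\in(0,1)$. Theorem \ref{thm-unif}(i) and (ii) give, for large $n$,
\begin{equation}\label{window}
\phi(\cdot+\ep)<\tilde\phi\quad\text{on }[\xi_n,\xi_n+R'].
\end{equation}

Let $h^*\in[\ep,L^*]$ be the smallest number $h\ge\ep$ such that $\phi(\cdot+h)\le\tilde\phi$ on $(-\infty,\xi_n+R']$. Put $y=\tilde\phi-\phi(\cdot+h^*)$. We claim that $y>0$ on this half-line. Otherwise $y$ has a largest zero $\xi$ there, and $\xi<\xi_n$ by \eqref{window}. The equation at $\xi$ gives $J*y(\xi)=0$ for \eqref{C}, and $k*[g(\tilde\phi)-g(\phi(\cdot+h^*))](\xi)=0$ for \eqref{D}. Both kernels have mass on each side of $0$. So $y$ has a zero in $(\xi,\xi+R']$, which proves the claim.

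If $h^*>\ep$, we can decrease $h^*$ slightly and keep the inequality on the compact interval $[\xi_0,\xi_n+R']$. By Lemma \ref{lem-half} it then holds on the whole half-line, contrary to minimality. Hence $h^*=\ep$. Letting $n\to\infty$ and then $\ep\to0$, we obtain $\phi\le\tilde\phi$. This contradicts $z>0$.
\end{proof}

\section{Convergence to propagating terraces}\label{sec-conv}

We return to the initial value problem. The wave of a regular layer $(a,b)$ is normalized by $\phi(0)=\al_0=(a+b)/2$.

\begin{thm}\label{thm-conv}
Let $u$ be a solution of \eqref{C} or \eqref{D} with steep datum.
\begin{itemize}
\item[\rm(i)] Let $(a,b)$ be a regular layer, and put $X^u(t)=\sup\{x:u(t,x)>\al_0\}$. As $t\to\infty$,
$$
u(t+\tau,X^u(t)+x)\to\phi(x-c\tau)\quad\text{locally uniformly in }(\tau,x),
$$
and $X^u(t+\tau)-X^u(t)\to c\tau$ for each $\tau$.

\item[\rm(ii)] Suppose that there are finitely many equilibria and that all layers are regular. Then the layers are $(p_{i-1},p_i)$, where $0=p_0<\dots<p_r=1$, and their waves $\phi_i$ form a propagating terrace that does not depend on $u$. The positions $X_i=X^u$ of the layers satisfy $X_i-X_{i+1}\to\infty$, and
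\begin{equation}\label{terrace}
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|u(t,x)-\sum_{i=1}^r\big[\phi_i(x-X_i(t))-p_{i-1}\big]\Big|=0.
\end{equation}
\end{itemize}
\end{thm}

By comparison,
\begin{equation}\label{sandwich}
H(t,x+\ell)\le u(t,x)\le H(t,x-\ell),\qquad|X^u(t)-X(t)|\le\ell.
\end{equation}
Equation \eqref{C} does not smooth its data, so compactness for non-monotone solutions needs an argument.

\begin{lem}\label{lem-equi}
Fix a regular layer, and let $t_n\to\infty$. Then $H(t_n+t,X(t_n)+x)\to\phi(x-ct)$ locally uniformly. Moreover, a subsequence of $u_n(t,x)=u(t_n+t,X(t_n)+x)$ converges locally uniformly to a trapped solution.
\end{lem}

\begin{proof}
By Theorems \ref{thm-layer} and \ref{thm-rigid}, every pointwise limit of $H(t_n+t,X(t_n)+x)$ is a translate of $\phi(x-ct)$. The definition of $X(t_n)$ fixes the translation. The convergence is locally uniform, since the functions are monotone in $x$ and uniformly Lipschitz in $t$, and the limit is continuous.

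By \eqref{sandwich}, any limit of $u_n$ is trapped. For \eqref{D}, the functions $u(t,\cdot)$ with $t\ge1$ are equicontinuous, so a limit exists. For \eqref{C}, the $u_n$ are uniformly Lipschitz in $t$. By the Arzel\`a--Ascoli argument, it suffices to prove that
$$
u_n(t,x_n)-u_n(t,x_n')\to0\quad\text{whenever }x_n\to x\text{ and }x_n'\to x.
$$
Along a subsequence, $u_n(\cdot,x_n)$ and $u_n(\cdot,x_n')$ converge to functions $y_1$ and $y_2$ on $\R$. Both lie between $\phi(x-ct+\ell)$ and $\phi(x-ct-\ell)$. The functions $J*u_n$ are equicontinuous in $x$. So $d=y_1-y_2$ solves $\dot d=(V-1)d$, where $V$ is the mean of $f'$ between $y_1$ and $y_2$. If $c=0$, then $\sup V<1$, and the bounded function $d$ vanishes.

Let $c\ne0$, and put $z(t,x)=\phi(x-ct-\ell)-\phi(x-ct+\ell)$, so that $|d|\le z(\cdot,x)$. By Theorem \ref{thm-unif}, $z$ is comparable to $\de(x-ct)$, and $J*z\ge\ka z$. Hence $z_t\ge(V'-1+\ka)z$, where $V'$ is the mean of $f'$ between the two translates of $\phi$. As $t\to-\infty$, both $V$ and $V'$ tend to $f'(a)$ if $c>0$, and to $f'(b)$ if $c<0$. If $d\not\equiv0$, then $d$ never vanishes and
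$$
\frac{d}{dt}\log\frac{|d|}{z}\le-\frac\ka2\quad\text{for very negative }t.
$$
This forces $|d|/z\to\infty$ as $t\to-\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
(i) Let $t_n\to\infty$. By Lemma \ref{lem-equi} and Theorem \ref{thm-rigid}, a subsequence of $u_n$ converges locally uniformly to $\phi(x-ct-\eta)$ for some $\eta$. For fixed $\tau$, the sequence $X^u(t_n+\tau)-X(t_n)$ is bounded, by \eqref{sandwich} and \eqref{incr}. Since $\phi$ is strictly decreasing, this sequence tends to $c\tau+\eta$. Both assertions follow along the subsequence, and the sequence $t_n$ was arbitrary.

(ii) The description of the layers, the order of the speeds and the divergence of $X_i-X_{i+1}$ follow from Theorem \ref{thm-layer} and \eqref{sandwich}. Given $\ep>0$, choose $M$ so that each $\phi_i$ is within $\ep$ of its limits outside $[-M+2\ell,M-2\ell]$. On each window $|x-X_i(t)|\le M$, the difference in \eqref{terrace} tends to zero, by (i).

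Between the windows of $X_{i+1}$ and $X_i$, the bounds \eqref{sandwich}, the monotonicity of $H$ and Lemma \ref{lem-equi} give $|u-p_i|\le\ep+o(1)$. The sum in \eqref{terrace} is within $r\ep$ of $p_i$ there. The two outer half-lines are treated in the same way, with $p_r=1$ and $p_0=0$. Now let $\ep\to0$.
\end{proof}

We close with the threshold voting models of \cite{KRZ}. Fix $N\ge2$, a density $q$ as in (H2), and a random rank $\nu\in\{1,\dots,N\}$. Let $M_0=0$. Let $M_{n+1}$ be the $\nu$-th largest of the $N$ variables $M_n^{(j)}+\eta_j$. Here the $M_n^{(j)}$ are copies of $M_n$, the $\eta_j$ have density $q$, and all of these variables and $\nu$ are independent. The choice $\nu=1$ gives the maximum of a branching random walk. Put
$$
g(u)=\mathbb P\big({\rm Bin}(N,u)\ge\nu\big).
$$
This polynomial satisfies (H2). It is the identity only when $\nu$ is uniform, in which case $M_n$ has the law of a random walk.

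\begin{cor}\label{cor-vote}
Suppose that $\nu$ is not uniform. There are fixed points $0=p_0<\dots<p_r=1$ of $g$, random variables $\zeta_i$ with continuous laws, and sequences $X_i(n)$, such that
$$
\lim_{n\to\infty}\ \sup_{x\in\R}\Big|\mathbb P(M_n>x)-\sum_{i=1}^r(p_i-p_{i-1})\,\mathbb P\big(X_i(n)+\zeta_i>x\big)\Big|=0.
$$
The increments $X_i(n+1)-X_i(n)$ converge, and $X_i(n)-X_{i+1}(n)\to\infty$. In particular, if the laws of $M_n$ centered at their medians are tight, then they converge.
\end{cor}

\begin{proof}
The tails $F_n(x)=\mathbb P(M_n>x)$ satisfy $F_{n+1}=g(q*F_n)$. By induction, $F_n=g(H(n,\cdot))$. The polynomial $g$ has finitely many fixed points, so Theorem \ref{thm-conv}(ii) applies to $H$. Define the law of $\zeta_i$ by
$$
\mathbb P(\zeta_i>x)=\frac{g(\phi_i(x))-p_{i-1}}{p_i-p_{i-1}}.
$$
Since $g(p_i)=p_i$ and the positions $X_i$ separate, applying $g$ to \eqref{terrace} gives the limit. Tightness around the medians forces $r=1$, and the last assertion follows.
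\end{proof}

\appendix

\section{Comparison principles and compactness}\label{app}

For \eqref{D}, the comparison principle is immediate from $q\ge0$ and the monotonicity of $g$. We regard \eqref{C} as an ordinary differential equation in the space of bounded Borel functions with the supremum norm. Put $K=1+\max|f'|$.

\begin{prop}\label{prop-comp}
\begin{itemize}
\item[\rm(i)] For $0<h\le1/K$, the Euler map $Q_hU=U+h(J*U-U+f(U))$ preserves $[0,1]$-valued functions and satisfies the hypotheses of Lemma \ref{lem-local}. For each $[0,1]$-valued Borel datum $U$, equation \eqref{C} has a unique global solution, and $Q_{t/n}^nU\to u(t,\cdot)$ uniformly. Ordered data give ordered solutions.

\item[\rm(ii)] If $u_1\ge u_2$ solve \eqref{C} and $z=u_1-u_2$, then, for $s\ge0$,
$$
z(t+s,\cdot)\ge e^{-Ks}\sum_{n\ge0}\frac{s^n}{n!}\,J^{*n}*z(t,\cdot).
$$
\end{itemize}
\end{prop}

\begin{proof}
The function $u\mapsto(1-h)u+hf(u)$ is non-decreasing, and $Q_h$ fixes the constants $0$ and $1$. After a Lipschitz extension of $f$, the vector field in \eqref{C} is globally Lipschitz. So solutions are global and Euler's method converges, which gives (i). For (ii), integrate the inequality $z_t\ge J*z-Kz$ and iterate.
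\end{proof}

\begin{prop}\label{prop-compact}
Let $u_n$ be solutions of \eqref{C} or \eqref{D}, non-increasing in $x$, defined for $t\ge-T_n$, where $T_n\to\infty$. Then a subsequence converges pointwise to an entire solution, locally uniformly in $t$ for each $x$. For any solution $u$ that is non-increasing in $x$, the limits $u(t,\pm\infty)$ are attained locally uniformly in $t$. They solve $\dot y=f(y)$, or $y(t+1)=g(y(t))$, respectively. If one of them is an equilibrium at some time, it is constant.
\end{prop}

\begin{proof}
Solutions are uniformly Lipschitz in $t$. Apply Helly's theorem at a countable dense set of times in $\T$. Dominated convergence lets us pass to the limit in the integrated equation, both as $n\to\infty$ and as $x\to\pm\infty$. The last assertion follows from uniqueness for $\dot y=f(y)$, or from the injectivity of $g$.
\end{proof}

\end{document}
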